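\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\see}[1]{\noindent\textbf{Proof.} See Appendix~\ref{#1}.\medskip}

\begin{document}

\title{Proactive Resource Allocation: The Optimal Outage Probability and the Exact Diversity Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tadrous, Eryilmaz and El Gamal showed that predicting requests $T$ slots ahead multiplies the decay rate of the outage probability by at least $T+1$ when the traffic scales linearly with the capacity $C$. This paper determines the minimum outage probability itself, over all scheduling policies and up to a factor $1+o(1)$, for every bounded look-ahead distribution with positive mean and every arrival rate $\lambda\le C$. A simple causal rule, which abandons the requests due in a slot when they cannot all be served, attains the minimum throughout this range, even against schedulers that know the future. Earliest deadline first attains it if and only if $(C-\lambda)/\sqrt C\to\infty$. We then determine the whole region of diversity gains that a predictive primary user and an urgent secondary user can achieve together. Finally, we find the exact diversity gain of proactive multicasting with equally popular files, at every load.
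\end{abstract}

\begin{IEEEkeywords}
Scheduling with deadlines, large deviations, diversity gain, heavy traffic, multicast, predictive traffic.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{A}{} network that anticipates its users' requests can serve them early, with capacity that would otherwise be idle. Tadrous, Eryilmaz and El Gamal \cite{TEE}, following \cite{ETE}, measured this benefit by the \emph{diversity gain}, the rate at which the outage probability decays with the capacity $C$. For Poisson traffic of rate $\gamma C$ predicted $T$ slots ahead, their main theorem bounds the optimal gain from below by
\begin{equation}\label{eq:old}
(T+1)(\gamma-1-\log\gamma).
\end{equation}
The present work starts from three observations.

\noindent$\bullet$ The known bounds for this model are far apart. At $\gamma=0.8$ and $T=1$, \eqref{eq:old} equals $0.046$, while the upper bound in \cite{TEE} is $0.633$.

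\noindent$\bullet$ The bound \eqref{eq:old} comes from earliest deadline first (EDF), which minimizes the number of lost requests. The outage probability counts \emph{slots} with losses, so a scheduler may gain by concentrating its losses. It is stated in \cite{ETE} that EDF is optimal for fixed $T$, and noted in \cite{TEE} that EDF need not minimize outages. Neither paper determines how much can be gained.

\noindent$\bullet$ For the predictive cognitive and multicast networks, \cite{TEE} gives achievable gains but no matching converse.

Our results are arranged as follows.

\noindent$\bullet$ Section~\ref{sec:model} describes the model and the policies.

\noindent$\bullet$ Section~\ref{sec:div} bounds the optimal outage probability from both sides at every finite $C$. This yields the exact diversity gain and its prefactor. The section then gives an asymptotically optimal policy, and the value it attains, for all $\lambda\le C$.

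\noindent$\bullet$ Section~\ref{sec:qos} gives the exact diversity region of the two-class network.

\noindent$\bullet$ Section~\ref{sec:multi} gives the exact diversity gain of the symmetric multicast network.

\noindent$\bullet$ Section~\ref{sec:conc} lists what remains open.

With a fixed look-ahead, EDF is a first-come-first-served queue with a finite buffer. The exponent of that one policy is an instance of the many-sources asymptotics of \cite{BD,CW}, which were refined to exact asymptotics in \cite{LM}. Formulas of the same type are known for delay violations under EDF \cite{SC}. We therefore claim no novelty for the form of the exponent in Theorem~\ref{th:div}. The link between overloaded intervals and missed deadlines is classical \cite{Horn}. EDF is known to minimize lost customers \cite{PTW} and lost work \cite{KLRS}, and \cite{KLRS} shows that in heavy traffic its workload is reflected at the mean lead time. Discarding a whole job to save others is the idea behind \cite{Moore} and behind packet discard in ATM networks \cite{RF}. The constant $\nu$ of Theorem~\ref{th:heavy} is Siegmund's overshoot correction \cite{Sieg}. Two-class overflow exponents under given policies are computed in \cite{BPT}. Queues that merge multicast requests have been studied in the worst case \cite{CIM} and through approximations of the mean delay \cite{Panju}.

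These works analyze a given policy, or optimize a different objective. Our concern is the least outage probability that \emph{any} policy can achieve. This calls for converses that lose no constant factor and, near full load, for a policy other than EDF.

\section{System Model}\label{sec:model}
We use the model of \cite{TEE}. The system starts empty. In slots $n=1,2,\dots$ the numbers $Q(n)$ of new requests are independent and Poisson with mean $\lambda$. Each request has an independent look-ahead $T\in\{0,1,\dots\}$ with $p_t=P(T=t)$ and $F_t=P(T\le t)$. The least possible value of $T$ is $T_*$. A request arriving in slot $s$ may be served in slots $s,\dots,s+T$, and otherwise expires at the end of its deadline slot $s+T$. At most $C$ requests are served per slot, where $C$ is a positive integer.

\begin{definition}
A slot is in \emph{outage} if some request expires in it. The \emph{outage probability} of a policy is the upper limit, as $N\to\infty$, of the expected fraction of slots $1,\dots,N$ in outage.
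\end{definition}

A policy is \emph{causal} if its decisions in slot $n$ use only the requests that have arrived by then, their deadlines, and independent randomness. A \emph{clairvoyant} policy also knows all future requests, but cannot serve them before they arrive. Let $P^*$ and $P^\circ$ be the infima of the outage probability over causal and clairvoyant policies, so that $P^\circ\le P^*$.

\begin{definition}
\emph{EDF} serves waiting requests in order of deadline, up to $C$ per slot. \emph{Skipping EDF} (S-EDF) does the same, with one exception. If more than $C$ waiting requests are due in the current slot, it serves none of them and applies EDF to the others. The outage probabilities of these policies are $P_E$ and $P_S$.
\end{definition}

Put $\gamma=\lambda/C$. In the \emph{linear} regime $\gamma<1$ is fixed, and the optimal diversity gain is $d(\gamma)=-\lim_{C\to\infty}C^{-1}\log P^*$. In the \emph{polynomial} regime $\lambda=C^{\tilde\gamma}$ with $0<\tilde\gamma<1$. We write $f\sim g$ for $f/g\to1$, and $\Po$ and $\Bin$ for Poisson and binomial variables. Let
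\[
G_m=F_0+\dots+F_{m-1},\qquad I(x,\mu)=\sup_{u\ge0}\{ux-\mu(e^u-1)\}.
\]
Thus $G_0=0$. Also $I(x,\mu)=x\log(x/\mu)-x+\mu$ for $x>\mu>0$, while $I(x,\mu)=0$ for $x\le\mu$ and $I(x,0)=\infty$ for $x>0$. For $\gamma<1$ let
\[
d_N(\gamma)=\gamma-1-\log\gamma,\qquad \eta=e^{-Cd_N(\gamma)}.
\]
Here $d_N$ is the gain without prediction, and $r$ will denote the positive root of $\gamma(e^r-1)=r$.

\section{Diversity Gain Analysis}\label{sec:div}
\subsection{Overloaded Windows}
A \emph{window} $W=[s,n]$ is an interval of slots. Let $A(W)$ count the requests that arrive in slot $s$ or later and have deadline at most $n$. It is Poisson with mean $\lambda G_{|W|}$. The \emph{excess} of $W$ is $X(W)=A(W)-C|W|$, and $W$ is \emph{overloaded} if $X(W)>0$. An overloaded window contains an outage under every policy.

Let $D(n)$ count all requests with deadline $n$. The $D(n)$ are independent and Poisson with means at most $\lambda$.

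Suppose that EDF or S-EDF has an outage in slot $n$. Its \emph{witness window} is $W(n)=[s,n]$, where $s\le n$ is the least slot such that a request with deadline at most $n$ is waiting at the end of each of the slots $s,\dots,n-1$.

\begin{lemma}\label{lem:wit}
For both policies the following hold.
\begin{enumerate}
\item $W(n)$ is overloaded, and in each of the slots $s,\dots,n-1$ the policy serves $C$ requests with deadline at most $n$.
\item The occurrence of an outage in slot $n$, and $W(n)$, are determined by the requests with deadline at most $n$.
\end{enumerate}
Moreover, every outage slot of S-EDF is an outage slot of EDF.
\end{lemma}

\begin{lemma}\label{lem:ville}
Let $\lambda<C$. If $Y$ is Poisson with mean at most $k\lambda$, then $\E\gamma^{kC-Y}\le\eta^k$. For all $n$ and $y\ge0$,
\[
P\Bigl(\sum_{i=1}^k(D(n+i)-C)>y\text{ for some }k\ge1\Bigr)\le\eta\gamma^y .
\]
\end{lemma}
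\see{app:lem}

\subsection{The Optimal Diversity Gain}
The union bound over windows turns out to be nearly attained by every policy.

\begin{theorem}\label{th:sand}
Let $\Sigma=\sum_{m\ge1}P(\Po(\lambda G_m)>mC)$. For every $C$, every $0<\lambda<C$ and every look-ahead distribution,
\[
(1-\eta)^3\,\Sigma\le P^\circ\le P^*\le P_E\le\Sigma .
\]
\end{theorem}
\see{app:sand}

In the linear and polynomial regimes the relative gap is exponentially small in $C$.

\begin{theorem}\label{th:div}
Fix the look-ahead distribution. In the linear regime,
\begin{equation}\label{eq:d}
d(\gamma)=\min_{m>T_*}I(m,\gamma G_m).
\end{equation}
If $\mathcal M$ is the finite set of minimizers, then
\[
P^\circ\sim P^*\sim P_E\sim\frac{e^{-Cd(\gamma)}}{\sqrt{2\pi C}}\sum_{m\in\mathcal M}\frac{\gamma G_m}{\sqrt m\,(m-\gamma G_m)} .
\]
In the polynomial regime all three probabilities are asymptotic to $e^{-\lambda p_{T_*}}(\lambda p_{T_*})^K/K!$, where $K=(T_*+1)C+1$.
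\end{theorem}
\see{app:div}

For a deterministic look-ahead, \eqref{eq:d} reads
\[
d(\gamma)=\min_{k\ge1}\Bigl\{(k+T)\log\frac{k+T}{k\gamma}-(k+T)+k\gamma\Bigr\}.
\]
This strictly exceeds \eqref{eq:old} for $T\ge1$, and the upper bound of \cite{TEE} is the term $k=1$. At $\gamma=0.8$ and $T=1$ the gain is $0.431$, attained at $k=4$. Taking $u=r$ in the definition of $I$ gives $d(\gamma)\ge rT$. As $\gamma\to1$ we have $r\sim2(1-\gamma)$, whereas \eqref{eq:old} is of order $(1-\gamma)^2$, so the ratio of the two is unbounded.

The prediction-error model of \cite[Sec.~V]{TEE} has predicted traffic of rate $\alpha'\gamma C$ and urgent traffic of rate $\alpha''\gamma C$. Its exact gain is therefore $\min_m I(m,\gamma[\alpha''m+\alpha'(m-T)^+])$.

\subsection{Optimal Scheduling up to Full Load}
Put
\[
\delta=C-\lambda,\qquad\beta=\delta/\sqrt C,\qquad b=\E T .
\]
Since $\eta\le e^{-\beta^2/2}$, Theorem~\ref{th:sand} gives $P^*\sim\Sigma$ whenever $\beta\to\infty$. At higher loads the outages of EDF come in clusters. Skipping removes these clusters.

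\begin{theorem}\label{th:skip}
For every $C$, every $0<\lambda<C$ and every look-ahead distribution,
\[
(1-\gamma^C)P_S\le P^\circ\le P^*\le P_S,\qquad\text{and}\quad\gamma^C\le e^{-\delta}.
\]
\end{theorem}
\see{app:skip}

It remains to evaluate $P_S$ for bounded $\beta$, and to find a converse for bounded $\delta$. Define
\[
\varphi(x)=\frac{e^{rx}-1-rx}{r\delta}\ \ (\delta>0),\qquad\varphi(x)=\frac{x^2}{C}\ \ (\delta=0).
\]
With $\Phi$ the standard normal distribution function, let
\[
\kappa(\beta)=\exp\Bigl(-\sum_{k\ge1}\frac{\Phi(-\beta\sqrt k)}{k}\Bigr),\qquad\nu(\beta)=\frac{\kappa(\beta)^2}{2\beta^2}.
\]
The function $\nu$ extends continuously to $\nu(0)=1$ \cite{Sieg}.

\begin{theorem}\label{th:heavy}
Fix a bounded look-ahead distribution with $b>0$. If $0\le\delta=O(\sqrt C)$, then
\[
P^\circ\sim P^*\sim P_S\sim\frac{\nu(\beta)^2}{\Delta},\qquad\text{where }\Delta=\varphi(bC)-\varphi((b-1)^+C).
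\]
\end{theorem}
\see{app:heavy}

In this range only the mean look-ahead matters. For example, at full load $\lambda=C$ with a deterministic $T\ge1$, the optimal outage probability is asymptotic to $1/((2T-1)C)$. Theorems~\ref{th:sand} and~\ref{th:heavy} together give $P^*$ at every load, and they settle the status of both policies.

\begin{theorem}\label{th:all}
Fix a bounded look-ahead distribution with $b>0$, and let $\lambda\in(0,C]$ depend on $C$ in any way. Then $P_S\sim P^*\sim P^\circ$. Furthermore, $P_E\sim P^*$ if and only if $(C-\lambda)/\sqrt C\to\infty$.
\end{theorem}
\see{app:all}

\section{Heterogeneous QoS Requirements}\label{sec:qos}
Now let primary requests arrive at rate $\gamma^pC$, with any fixed look-ahead distribution. Independent secondary requests arrive at rate $\gamma^sC$ and have look-ahead zero. Both rates are positive, and $\gamma=\gamma^p+\gamma^s<1$. Each class has its own outage probability, $P^p$ or $P^s$. A pair of positive numbers $(d^p,d^s)$ is \emph{achievable} if some sequence of causal policies has $P^p\le e^{-Cd^p+o(C)}$ and $P^s\le e^{-Cd^s+o(C)}$.

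The scheduler must decide on a secondary batch before it sees the primary traffic that follows. Accordingly, split a window into $\ell\ge1$ observed slots and $k\ge0$ future slots, and put
\[
\mu_{\ell,k}=\gamma^p(G_{\ell+k}-G_k)+\gamma^s\ell,
\]
\begin{equation}\label{eq:psi}
\Psi(d^s)=\inf_{\ell\ge1,\;k\ge0}\ \ \inf_{x\ge0:\ I(x,\mu_{\ell,k})<d^s}\bigl\{I(x,\mu_{\ell,k})+I(\ell+k-x,\gamma^pG_k)\bigr\}.
\end{equation}

\begin{theorem}\label{th:qos}
The pair $(d^p,d^s)$ is achievable if and only if
\[
d^s\le d_N(\gamma^s)\qquad\text{and}\qquad d^p\le\min\{d(\gamma^p),\Psi(d^s)\}.
\]
\end{theorem}
\see{app:qos}

Each inner infimum is a one-dimensional convex problem. It is at least $I(\ell+k,\mu_{\ell,k}+\gamma^pG_k)\ge(\ell+k)d_N(\gamma)$, so only finitely many pairs $(\ell,k)$ need to be checked.

A selfish primary, which always serves its own requests first, causes a secondary outage whenever the new requests number more than $C$ and include a secondary one. It therefore leaves the secondary a gain of at most $d_N(\gamma)$. The cooperative policy of \cite[Th.~5]{TEE} is shown there to preserve the lower bound \eqref{eq:old}. In fact the secondary can always be helped while the primary keeps its \emph{optimal} gain.

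\begin{corollary}\label{cor:free}
If $P(T>0)>0$, then $(d(\gamma^p),d^s)$ is achievable for some $d^s>d_N(\gamma)$.
\end{corollary}
\see{app:qos}

For $T=1$, $\gamma^p=0.6$ and $\gamma^s=0.1$, Theorems~5 and~6 of \cite{TEE} guarantee the pair $(0.222,\,0.098)$. The optimal trade-off runs from approximately $(0.949,\,0.105)$ to $(0.579,\,1.403)$.

\section{Proactive Scheduling in Multicast Networks}\label{sec:multi}
Each request now asks for one of $L=\theta C$ files, chosen uniformly and independently. Up to $C$ files are broadcast per slot, and a broadcast satisfies all waiting requests for its file. EDF broadcasts the files whose waiting requests have the earliest deadlines. The look-ahead distribution is fixed and arbitrary, and $\lambda=\gamma C$ with any $\gamma>0$.

If $\theta\le T_*+1$, cycling through the files avoids all outages. Otherwise put $\xi_j=1-e^{-\gamma G_j/\theta}$ and
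\[
J_m=\sup_{u\ge0}\Bigl\{mu-\theta\log\bigl(1+\xi_m(e^u-1)\bigr)-\sum_{j=1}^{m-1}\log\bigl(1+\xi_j(e^u-1)\bigr)\Bigr\}.
\]

\begin{theorem}\label{th:multi}
Let $\theta>T_*+1$ and $\gamma>0$. The optimal diversity gain over causal policies equals $\inf_{m>T_*}J_m$, and EDF attains it. It is positive if and only if $\theta<\sum_{j\ge0}(1-\xi_j)$.
\end{theorem}
\see{app:multi}

The sum in $J_m$ accounts for files that are requested again after a broadcast. For a deterministic look-ahead the positivity condition is $\theta<T+1/(1-e^{-\gamma/\theta})$, which also admits loads $\gamma>1$. At $\theta=15$, $\gamma=0.9$ and $T=1$, the formula evaluates numerically to about $0.34$, whereas the lower bound of \cite[Th.~8]{TEE} is about $0.029$.

\section{Conclusion and Discussion}\label{sec:conc}
For unicast traffic with a bounded look-ahead, we have found the optimal outage probability to first order at every load up to capacity. S-EDF attains it, and knowledge of future requests does not improve it. For the two-class and symmetric multicast networks, we have found the exact diversity gains.

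Several questions remain. Theorems~\ref{th:heavy} and~\ref{th:all} assume a bounded look-ahead, and unicast overload $\lambda>C$ is not treated. Theorems~\ref{th:qos} and~\ref{th:multi} give exponents but not prefactors. We have not resolved unequal file popularities, or the mixtures of unicast and multicast traffic in \cite[Sec.~VI-B]{TEE}. With unequal popularities, the choice of file affects how many requests merge later, and the coupling in Appendix~\ref{app:multi} no longer applies.

\appendices

\section{Proof of Lemmas \ref{lem:wit} and \ref{lem:ville}}\label{app:lem}
At the end of a slot $t\in[s,n-1]$, a request with deadline in $(t,n]$ is still waiting. Both policies could have served it, so they served $C$ requests with deadline at most $n$. In slot $n$, more than $C$ waiting requests are due. By the minimality of $s$, all these requests arrived in slot $s$ or later. This proves 1).

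Up to slot $n$, both policies treat the requests with deadline at most $n$ without regard to the others. This proves 2).

Suppose that $N_i$ waiting requests are due in $i$ slots. For $i\ge1$, EDF leaves $\min\{N_i,(N_0+\dots+N_i-C)^+\}$ of them, which is nondecreasing in every $N_j$. S-EDF uses the same map, with $N_0$ replaced by $0$ when $N_0>C$. By induction, each $N_i$ under S-EDF is at most its value under EDF. This proves the last assertion of Lemma~\ref{lem:wit}.

For Lemma~\ref{lem:ville}, we have $\E\gamma^{kC-Y}\le\gamma^{kC}e^{k\lambda(1/\gamma-1)}=\eta^k$. Hence $\prod_{i\le k}\gamma^{C-D(n+i)}$, $k\ge1$, is a nonnegative supermartingale with initial mean at most $\eta$. The maximal inequality at level $\gamma^{-y}$ finishes the proof.

\section{Proof of Theorem \ref{th:sand}}\label{app:sand}
Lemma~\ref{lem:wit} and a union bound give $P_E\le\Sigma$.

Call a window \emph{minimal} if it is overloaded and none of its proper subwindows is. Let $\rho_m$ be the probability that a window of length $m$ is minimal, and let $\rho=\sum_m\rho_m$. We show that $\Sigma\le\rho/(1-\eta)^2$ and that $P^\circ\ge(1-\eta)\rho$.

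\emph{Step 1.} Fix $W$ of length $m$. Given $A(W)=a$, the arrival slots and deadlines of these $a$ requests form $a$ independent, identically distributed pairs. Adding a request cannot remove an overload. So the conditional probability that no proper subwindow is overloaded is nonincreasing in $a$. Also $P(A(W)=a+1)\le\gamma P(A(W)=a)$ for $a\ge mC$.

It follows that $w(x)=P(W\text{ minimal},\,X(W)=x)$ satisfies $w(x+1)\le\gamma w(x)$ for $x\ge1$. Therefore, for every integer $y$,
\[
P(W\text{ minimal},\,X(W)>y)\le\gamma^y\rho_m ,
\]
the case $y\le0$ being trivial.

Let $W'\supseteq W$ have length $m+k$. Then $X(W')=X(W)+Y-kC$. Here $Y$ is independent of the requests counted in $A(W)$ and is Poisson with mean $\lambda(G_{m+k}-G_m)\le k\lambda$. By Lemma~\ref{lem:ville},
\[
P(W\text{ minimal},\,W'\text{ overloaded})\le\rho_m\,\E\gamma^{kC-Y}\le\rho_m\eta^k .
\]
Every overloaded window contains a minimal one, and $W$ has $k+1$ possible positions in $W'$. Hence
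\[
\Sigma\le\sum_m\rho_m\sum_{k\ge0}(k+1)\eta^k=\frac{\rho}{(1-\eta)^2}.
\]

\emph{Step 2.} Call a minimal window $[s,n]$ \emph{terminal} if $\sum_{i=1}^k(D(n+i)-C)\le0$ for all $k\ge1$. This condition involves only deadlines after $n$. It is therefore independent of minimality, and by Lemma~\ref{lem:ville} its probability is at least $1-\eta$.

Distinct terminal windows are disjoint. Indeed, they cannot be nested, so an intersection would mean $s<s'\le n<n'$. Since $[s',n]$ is a proper subwindow of $[s,n]$, this gives
\[
X([s',n'])\le X([s',n])+\sum_{i=1}^{n'-n}(D(n+i)-C)\le0,
\]
a contradiction.

Each terminal window contains an outage. Every policy therefore has at least $(1-\eta)\sum_m(N-m+1)^+\rho_m$ expected outages in $[1,N]$. Divide by $N$ and let $N\to\infty$.

\section{Proof of Theorem \ref{th:div}}\label{app:div}
In both regimes $\eta\to0$, so it suffices to evaluate $\Sigma$. Its terms with $m\le T_*$ vanish, and its $m$th term is at most $\eta^m$ by Lemma~\ref{lem:ville}.

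In the linear regime, fix $m>T_*$ and put $\mu=\gamma G_m<m$. Stirling's formula gives $P(\Po(\mu C)=mC)\sim e^{-CI(m,\mu)}/\sqrt{2\pi mC}$. The ratios of successive probabilities beyond $mC$ are at most $\mu/m$ and tend to $\mu/m$. Hence
\[
P(\Po(\mu C)>mC)\sim\frac{\mu}{m-\mu}\,\frac{e^{-CI(m,\mu)}}{\sqrt{2\pi mC}}.
\]
Since $I(m,\gamma G_m)\ge md_N(\gamma)$, the minimum in \eqref{eq:d} is attained on a finite set. Choose $M$ such that $Md_N(\gamma)$ exceeds this minimum. The terms with $m>M$ total at most $\eta^M/(1-\eta)$, which is of smaller exponential order.

In the polynomial regime, $G_{T_*+1}=p_{T_*}$. The term $m=T_*+1$ is asymptotic to the stated expression, whose logarithm is $-(T_*+1)(1-\tilde\gamma+o(1))C\log C$. The later terms total at most $\eta^{T_*+2}/(1-\eta)$, whose logarithm is $-(T_*+2)(1-\tilde\gamma+o(1))C\log C$.

\section{Proof of Theorem \ref{th:skip}}\label{app:skip}
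Call an outage of S-EDF \emph{fresh} if its witness window contains no earlier outage. Witness windows of fresh outages are overloaded. They are also disjoint, because a window that meets an earlier-ending window contains its last slot. So every policy has at least as many outages in $[1,N]$ as S-EDF has fresh ones.

Suppose that the outage in slot $n$ is not fresh. The preceding outage $n'$ then lies in $W(n)$. In slot $n'$, S-EDF skips the requests that are due. By Lemma~\ref{lem:wit}, it therefore serves $C$ requests with deadlines in $(n',n]$ in each of the slots $n',\dots,n-1$. More than $C$ further requests are due in slot $n$. Thus
\begin{equation}\label{eq:second}
\sum_{i=1}^{n-n'}(D(n'+i)-C)>C .
\end{equation}
The event that \eqref{eq:second} holds for some $n>n'$ is independent of the outage in slot $n'$, by Lemma~\ref{lem:wit}. Its probability is at most $\gamma^C$, by Lemma~\ref{lem:ville}.

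The map $n\mapsto n'$ is injective. Hence the expected number of outages in $[1,N]$ that are not fresh is at most $\gamma^C$ times the expected total. Finally, $\gamma^C=(1-\delta/C)^C\le e^{-\delta}$.

\section{Proof of Theorem \ref{th:heavy}}\label{app:heavy}
\subsection{Preliminaries}
By passing to subsequences, we may assume that $\beta\to\beta_0<\infty$, and that $\delta$ either is bounded or tends to infinity. In the second case Theorem~\ref{th:skip} applies, and only $P_S$ has to be computed.

From $C/\lambda=(e^r-1)/r$ we get $\delta/C\le r\le2\delta/\lambda$ and $r\sim2\delta/C$. We put $r=0$ when $\delta=0$. Then
\begin{equation}\label{eq:phi}
\varphi''(x)\ge\frac1C\ \text{ and }\ \varphi'(x)\le\Bigl(r+\frac2x\Bigr)\varphi(x)\quad(x>0),\qquad 0\le\varphi(x)\le\frac{x^2}{\lambda}\quad(x\le0).
\end{equation}
Convexity shows that $\Delta$ has the order of $\varphi(bC)$. This is at least $b^2C/2$ and at most $e^{O(\sqrt C)}$. Terms of size $e^{-\Omega(C)}$ therefore do not matter, and we call them \emph{negligible}.

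Let $T^*$ be the largest look-ahead. Let $H(n)$ count the requests that have arrived by slot $n$ and have a deadline after $n$. It is Poisson with mean at most $\lambda b$, with equality for $n\ge T^*$.

Call an outage \emph{short} if $|W(n)|\le T^*$, and \emph{long} otherwise. Since $G_m\le m-1+p_0$ and $p_0<1$, a short outage in a given slot has negligible probability. For a long outage, the definition of $W(n)$ and Lemma~\ref{lem:wit} give two facts:
\begin{itemize}
\item the system is empty just before $W(n)$;
\item no request with deadline after $n$ is served before slot $n$.
\end{itemize}

\subsection{The Value of $P_S$ when $\beta_0=0$}
We first record a drift identity. Consider a process with $B(0)=0$ and
\[
0\le B(n)\le V(n)^+,\qquad V(n)=B(n-1)+Q(n)-C,
\]
where $Q(n)$ is independent of $B(n-1)$ and $\E\varphi(B(n))$ is bounded in $n$. A \emph{reset} is a slot with $B(n)<V(n)^+$. Write $\av{\cdot}$ for the long-run average of an expectation. These averages exist for the two processes used below, since both regenerate at zero after a bounded number of slots without arrivals.

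By the definition of $\varphi$, we have $\E\varphi(x+Q(n)-C)=\varphi(x)+1$ for all real $x$. Telescoping $\varphi(B(n))$ and $B(n)$ gives
\[
\av{\varphi(V^+)-\varphi(B)}=1-\av{\varphi(V)\mathbf 1_{V<0}},\qquad\av{V^-}=\delta+\av{V^+-B}.
\]
We claim that
\begin{equation}\label{eq:drift}
\av{\varphi(V^+)-\varphi(B)}\le1,\quad\text{and this average tends to $1$ if the reset rate tends to $0$.}
\end{equation}
The inequality is clear. With \eqref{eq:phi}, it gives $\av{(V^+-B)^2}\le2C$. If the reset rate tends to $0$, Cauchy--Schwarz gives $\av{V^+-B}=o(\sqrt C)$, and so $\av{V^-}=o(\sqrt C)$. Since $V^-\le|Q-C|$,
\[
\av{(V^-)^2}\le\av{V^-}^{1/2}\bigl(\E|Q-C|^3\bigr)^{1/2}=o(C).
\]
By \eqref{eq:phi}, $\av{\varphi(V)\mathbf 1_{V<0}}\to0$. This proves \eqref{eq:drift}.

We also need a continuity estimate. Let $0\le a\le a'$ be fixed with $a'>0$, and let $|Y|/\sqrt C$ have uniformly bounded exponential moments. Since $r\sqrt C\to0$, the mean value theorem and \eqref{eq:phi} give
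\begin{equation}\label{eq:cont}
\E\varphi((aC+Y)^+)=\varphi(aC)+o(\varphi(a'C)).
\end{equation}

Now let $B(n)\le H(n)$ be the backlog of S-EDF at the end of slot $n$. Its resets are its outages. For $n>T^*$, let $K(n)$ be $C$ plus the capacity not used by requests with deadline before $n$ in slots $n-T^*,\dots,n-1$. The variables $K(n)$, $D(n)$ and $H(n)$ are independent, because they are determined by the requests with deadlines before, at and after $n$, respectively.

Put $Z=D(n)-K(n)$. If $Z>0$, slot $n$ is in outage. Conversely, in a long outage all of the spare capacity went to requests with deadline $n$. In that case $Z>0$ and
\[
V(n)=H(n)+Z,\qquad B(n)=(H(n)-C)^+ .
\]
Short outages contribute negligibly to the next formula, by Cauchy--Schwarz, because $V\le H+D$ and $\E\varphi(H+D)^2=e^{O(\sqrt C)}$. So, up to negligible terms,
\[
\E[\varphi(V^+)-\varphi(B)]=\E\bigl[\varphi(H+Z)-\varphi((H-C)^+);\ Z>0\bigr].
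\]

The Poisson law is log-concave and $K(n)\ge C$. Hence, given $Z>0$, the variable $Z$ is stochastically at most $D-C$ conditioned on $D>C$. Since $P(D>C)\to1/2$, the conditional exponential moments of $Z/\sqrt C$ are uniformly bounded. So are those of $|H-bC|/\sqrt C$. By \eqref{eq:cont}, the right side above is $(1+o(1))\Delta\,P(Z>0)$.

The first part of \eqref{eq:drift} now gives $P_S=O(1/C)$, and the second gives $P_S\sim1/\Delta$.

\subsection{The Converse when $\delta$ Is Bounded}
Fix $\epsilon>0$, and put $y=(b+\epsilon)C$ and $h=(1+\epsilon)C$. Define a comparison process by $R(0)=0$ and
\[
V(n)=R(n-1)+Q(n)-C,\qquad
R(n)=\begin{cases}V(n)^+,&V(n)\le y,\\ (y-h)^+,&V(n)>y.\end{cases}
\]
Note that $(y-h)^+=(b-1)^+C$. At a reset, $V-y$ is the overshoot of $Q(n)$ over a level that is at least $C$. So \eqref{eq:drift} and \eqref{eq:cont} apply as before, and the reset rate is asymptotic to $1/[\varphi(y)-\varphi((b-1)^+C)]$.

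Take any clairvoyant policy, with backlog $B(n)\le H(n)$. Call slot $n$ \emph{bad} if $D(n)>h$ or $H(n)>y$. This has negligible probability. Charge $\lceil y/h\rceil+1$ for each bad slot and $1$ for each other outage slot. Let $J(n)$ be the total charge minus the number of resets, up to slot $n$. We show by induction that
\[
J(n)\ge0\qquad\text{and}\qquad R(n)\le B(n)+hJ(n).
\]
In a bad slot this is immediate from $R(n)\le y$.

In any other slot, let $o\in\{0,1\}$ indicate an outage. At most $ho$ requests expire, so $B(n)+ho\ge(B(n-1)+Q(n)-C)^+$. Hence $V(n)^+\le B(n)+hJ'$, where $J'=J(n-1)+o$. If there is no reset, we are done. At a reset, $V(n)>y\ge B(n)$ forces $J'\ge1$, and then $R(n)\le(V(n)-h)^+\le B(n)+h(J'-1)$. This completes the induction.

Thus $P^\circ$ is at least the reset rate, up to a negligible term. Because $rC$ is bounded, \eqref{eq:phi} gives $\varphi(y)=(1+O(\epsilon))\varphi(bC)$. Letting $\epsilon\to0$ yields $P^\circ\ge(1-o(1))/\Delta$.

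\subsection{The Value of $P_S$ when $\beta_0>0$}
Write $\kappa=\kappa(\beta_0)$ and $\nu=\nu(\beta_0)$. For a random walk $S_n$ started at $0$, let $\tau=\min\{n\ge1:S_n\le0\}$. If the steps are normal with mean $-\beta_0$ and variance $1$, then Spitzer's identities and the Cram\'er--Lundberg estimate \cite[Ch.~VIII]{Sieg} state that
\[
\E\tau=1/\kappa,\qquad\E e^{2\beta_0S_\tau}=1-\kappa,\qquad\lim_{y\to\infty}e^{2\beta_0y}P(\sup\nolimits_nS_n>y)=\nu .
\]
From now on let $S_n=\sum_{i\le n}(Q(i)-C)$. The walk $S_n/\sqrt C$ converges in law to the Gaussian walk, and $r\sqrt C\to2\beta_0$. Also $P(\tau>n)\le\eta^n$ with $\eta\to e^{-\beta_0^2/2}$. Therefore
\begin{equation}\label{eq:tau}
\E\tau\to1/\kappa,\qquad\E e^{rS_\tau}\to1-\kappa .
\end{equation}

Let $\psi(y)=P(\sup_{n\ge0}S_n>y)$. Then $\psi(y)\le e^{-ry}$ for all real $y$, and
\begin{equation}\label{eq:CL}
\psi(y)\sim\nu e^{-ry}\quad\text{uniformly in }y\ge bC/2 .
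\end{equation}
To prove \eqref{eq:CL}, tilt the arrival rate to $\lambda e^r$. Then $e^{ry}\psi(y)$ is the tilted mean of $e^{-rO}$, where $O$ is the overshoot at the first passage over $y$. Fix a large $M$, and stop the tilted walk at its first passage over $y-M\sqrt C$.

Lorden's inequality \cite{Lorden} bounds the mean overshoot of a walk with steps $\zeta$, where $\E\zeta>0$, by $\E(\zeta^+)^2/\E\zeta$. Here this bound is $O(\sqrt C)$. So, with probability $1-O(1/M)$, the remaining distance to $y$ lies in $[M\sqrt C/2,M\sqrt C]$. On this range the convergence to the Gaussian walk is uniform. Letting $C\to\infty$ and then $M\to\infty$ proves \eqref{eq:CL}.

Put $X_n=X([1,n])$. For $n>T^*$ its increments are independent copies of $Q-C$. Since $G_{T^*}=T^*-b$, we have $\E e^{rX_{T^*}}=e^{-rbC}$, and $X_{T^*}\le-bC/2$ outside a negligible event. Hence, uniformly in $x\le0$,
\[
g(x):=P(x+X_n>0\text{ for some }n\ge T^*)=\E\psi(-x-X_{T^*})\sim\nu e^{rx}e^{-rbC}.
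\]

Let $\sigma$ be the first $n\ge T^*$ with $X_n>0$, and let $a=P(\sigma\le\tau)$. For $n\ge\tau+T^*$ we have $X_n=S_\tau+X([\tau+1,n])$. For $\tau<n<\tau+T^*$ we have $X_n\le X([\tau+1,n])$, which is positive with negligible probability. The strong Markov property gives $g(0)=a+\E[g(S_\tau);\tau<\sigma]$ up to a negligible term. Since $a\le g(0)\to0$, \eqref{eq:tau} yields
\[
a\sim\kappa\nu e^{-rbC}.
\]

S-EDF regenerates whenever it is empty at the end of a slot. Its first cycle has length $\tau_S\le\tau$, with equality if the cycle contains no outage. Before the first outage and before $\tau$, the backlog is $S_n$. If $\sigma\le\tau$, the cycle therefore contains an outage. Conversely, a long outage in slot $n$ of the cycle has witness window $[1,n]$, which forces $\sigma\le\tau$.

Short outages are negligible, so a cycle contains an outage with probability $(1+o(1))a$. In particular $P(\tau_S\ne\tau)\to0$, and uniform integrability gives $\E\tau_S\to1/\kappa$.

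Any later outage in the same cycle is either short or not fresh. By Appendix~\ref{app:skip}, the outages that are not fresh have rate at most $\gamma^CP_S=o(P_S)$. The renewal-reward theorem now gives
\[
P_S\sim a/\E\tau_S\sim\kappa^2\nu e^{-rbC}=2\beta_0^2\nu^2e^{-rbC}.
\]
Since $r\delta\to2\beta_0^2$, we have $\Delta\sim e^{rbC}/(2\beta_0^2)$. This completes the proof.

\section{Proof of Theorem \ref{th:all}}\label{app:all}
Along subsequences with $\delta\to\infty$, the first claim follows from Theorem~\ref{th:skip}. Along subsequences with $\delta$ bounded, it follows from Theorem~\ref{th:heavy}. If $\beta\to\infty$, Theorem~\ref{th:sand} gives $P_E\sim P^*$.

Now let $\beta$ be bounded along a subsequence, so that $q=P(\Po(\lambda)>C)$ is bounded away from zero. We use the terminology of Appendix~\ref{app:heavy}.

After a long EDF outage in slot $n$, no request with deadline $n+1$ has been served. Slot $n+1$ is then also in outage if $D(n+1)>C$. By Lemma~\ref{lem:wit}, this has conditional probability $q$. So EDF has pairs of consecutive outages at rate at least $qP_E$, up to a negligible term.

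S-EDF has outages in both $n$ and $n+1$ only if the second is short or, by \eqref{eq:second}, $D(n+1)>2C$. Both events are negligible. Every outage of S-EDF is an outage of EDF, and each slot lies in at most two pairs. Hence
\[
P_S\le(1-q/2)P_E+e^{-\Omega(C)} .
\]
Theorem~\ref{th:heavy} gives $P_E\ge P_S\ge e^{-O(\sqrt C)}$. So $P^*/P_E$ stays bounded away from $1$ along the subsequence.

\section{Proof of Theorem \ref{th:qos} and Corollary \ref{cor:free}}\label{app:qos}
Let $U_{\ell,k}(t)$ count the requests of both classes that arrive in $[t-\ell+1,t]$ and have deadline at most $t+k$. Let $Y_k(t)$ count the primary requests that arrive after $t$ and have deadline at most $t+k$. These are independent Poisson variables with means $C\mu_{\ell,k}$ and $C\gamma^pG_k$. Write $m=\ell+k$.

\emph{Converse.} A secondary batch larger than $C$ forces a secondary outage, so $d^s\le d_N(\gamma^s)$. Theorem~\ref{th:div} gives $d^p\le d(\gamma^p)$.

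Fix $\ell$, $k$ and $x$ with $I(x,\mu_{\ell,k})<d^s$. Suppose that $U_{\ell,k}(t)>xC$, that there is no secondary outage in $[t-\ell+1,t]$, and that $Y_k(t)\ge(m-x)C$. Then a primary request expires in $[t-\ell+1,t+k]$. By causality, the third event is independent of the first two. Averaging over $t$ gives
\[
mP^p\ge\bigl[P(U_{\ell,k}>xC)-\ell P^s\bigr]\,P(Y_k\ge(m-x)C).
\]
The bracket has exponent $I(x,\mu_{\ell,k})$, because this is less than $d^s$. Hence $d^p\le I(x,\mu_{\ell,k})+I(m-x,\gamma^pG_k)$, and so $d^p\le\Psi(d^s)$.

\emph{Achievability.} Choose $M$ with $Md_N(\gamma)\ge d^p$. Let $x_{\ell,k}>\mu_{\ell,k}$ solve $I(x_{\ell,k},\mu_{\ell,k})=d^s$. In slot $t$, admit the secondary batch if its size is at most $C$ and
\[
U_{\ell,k}(t)<x_{\ell,k}C\quad\text{for all }\ell\le t\text{ and }k\text{ with }\ell+k\le M .
\]
Otherwise reject it. Serve an admitted batch in full, and give the remaining capacity to primary EDF. This policy is causal. By Chernoff's bound and a finite union bound, its secondary exponent is at least $d^s$.

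Consider a primary outage in slot $n$, and define its witness window $W=[s,n]$ using primary requests only. As in Lemma~\ref{lem:wit}, the admitted secondary requests in $W$ and the primary requests counted in $A(W)$ together number more than $C|W|$. There are three cases.
\begin{itemize}
\item $|W|>M$. Then $W$ is overloaded by the total traffic. This has probability at most $\sum_{m>M}e^{-mCd_N(\gamma)}$.
\item No batch is admitted in $W$. Then the primary traffic alone overloads $W$. This has exponent at least $d(\gamma^p)$.
\item Otherwise, let $t$ be the last slot of $W$ with an admission, and put $\ell=t-s+1$ and $k=n-t$. Then $U_{\ell,k}(t)<x_{\ell,k}C$ and $U_{\ell,k}(t)+Y_k(t)>mC$.
\end{itemize}
For each of the finitely many pairs $(\ell,k)$, Chernoff's bound shows that the third case has probability at most
\[
\sum_{0\le j<x_{\ell,k}C}e^{-C[I(j/C,\,\mu_{\ell,k})+I(m-j/C,\,\gamma^pG_k)]}\le(x_{\ell,k}C+1)\,e^{-C\Psi(d^s)} .
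\]
The primary exponent is therefore at least $d^p$.

\emph{Proof of Corollary~\ref{cor:free}.} Put $d^*=d(\gamma^p)$, and note that $d_N(\gamma^s)>d_N(\gamma)$. Only finitely many pairs $(\ell,k)$ can give a value below $d^*$ in \eqref{eq:psi}. For each of them we show that a value below $d^*$ requires $I(x,\mu_{\ell,k})\ge c_{\ell,k}$, for some $c_{\ell,k}>d_N(\gamma)$. Any $d^s$ slightly above $d_N(\gamma)$ then has $\Psi(d^s)\ge d^*$.

If $G_k=0$, a finite value requires $x\ge m$. Since $P(T>0)>0$, we have $G_m<m$ and so $\mu_{\ell,k}<\gamma m$. Take $c_{\ell,k}=I(m,\mu_{\ell,k})>d_N(\gamma)$.

If $G_k>0$, then $I(k,\gamma^pG_k)\ge d^*$, so the value is at least $d^*$ for $x\le\ell$. Because $\mu_{\ell,k}\le\gamma\ell$, the value at $x=\ell$ is at least $d^*+d_N(\gamma)$. By continuity, the value is at least $d^*$ for all $x\le\ell+\epsilon$, for some $\epsilon>0$. Take $c_{\ell,k}=I(\ell+\epsilon,\mu_{\ell,k})>d_N(\gamma)$.

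\section{Proof of Theorem \ref{th:multi}}\label{app:multi}
\emph{A coupling.} Fix a causal policy and a window $[n-m+1,n]$. Call a request \emph{relevant} if its deadline is at most $n$. At the start of the window, declare $u_0\in\{0,L\}$ files clean and the others marked. A file becomes marked when it receives a relevant request, and becomes clean when it is broadcast.

In slot $n-j$, each clean file escapes marking with probability $e^{-\gamma F_j/\theta}$, independently of the past and of the other files. The policy then cleans some number $c_j\le C$ of marked files. At that point add $C-c_j$ fictitious clean files. These receive independent requests at the same rate as real files and are never broadcast.

Let $U$ be the final number of real clean files, and let $\widehat U$ also count the fictitious clean ones. Then $\widehat U\ge U$, with equality if every $c_j=C$. In each slot, the total number of clean files is thinned binomially and then increased by exactly $C$. So, whatever the policy,
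\[
\widehat U\overset{d}{=}\Bin(u_0,1-\xi_m)+\sum_{j=0}^{m-1}\Bin(C,1-\xi_j),
\]
with independent summands.

Let $\alpha_m$ and $\alpha'_m$ denote $P(\widehat U<L)$ for $u_0=L$ and $u_0=0$, respectively. Then
\begin{equation}\label{eq:alpha}
\xi_m^L\alpha'_m\le\alpha_m\le\alpha'_m,\qquad
\alpha_m=P\Bigl(\Bin(L,\xi_m)+\sum_{j=1}^{m-1}\Bin(C,\xi_j)>mC\Bigr).
\end{equation}
For $m\le T_*$ we have $\alpha_m=0$. For $m>T_*$, the largest value of the sum in \eqref{eq:alpha} is $(\theta+m-1-T_*)C$, which exceeds $mC$. Cram\'er's theorem then gives $-C^{-1}\log\alpha_m\to J_m$.

\emph{Converse.} Take $u_0=L$. If $\widehat U<L$, some real file is marked at the end of slot $n$. It received a relevant request in the window and has not been broadcast since, so the window contains an outage. Averaging over $n$ gives $P^*\ge\alpha_m/m$ for every $m$.

\emph{Achievability.} Suppose that EDF has an outage in slot $n$, and define the witness window as before. In each of its slots, EDF broadcasts $C$ files that have waiting relevant requests. All these requests arrived within the window.

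If the window has length $m$, apply the coupling to it with $u_0=L$. Every $c_j$ equals $C$ and some file remains marked, so $\widehat U=U<L$. If the window is longer than $M$, apply the same argument to its last $M$ slots with $u_0=0$. For every $M>T_*$ we obtain
\[
P_E\le\sum_{m\le M}\alpha_m+\alpha'_M\le\sum_{m\le M}\alpha_m+\xi_M^{-L}\alpha_M .
\]
The exponent of EDF is thus at least $\inf_mJ_m+\theta\log\xi_M$. Letting $M\to\infty$ gives $\xi_M\to1$, which matches the converse.

\emph{Positivity.} Put $w_j=1-\xi_j$. If $\theta\ge\sum_jw_j$, the law of large numbers gives $\alpha'_m\to1$ for each $m$. Then \eqref{eq:alpha} gives $J_m\le-\theta\log\xi_m\to0$.

Now let $\theta<\sum_jw_j$. Since $\xi_m=\sum_{j<m}w_j(1-e^{-\gamma F_j/\theta})$, the ratio $\xi_m/\sum_{j<m}w_j$ is a weighted average of a nondecreasing sequence. It is therefore nondecreasing in $m$, and its limit is $1/\sum_jw_j<1/\theta$. So $\theta\xi_m<\sum_{j<m}w_j$. This says that $\E\widehat U>L$ for $u_0=L$, and hence every $J_m$ is positive.

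Finally, choose $M$ with $\sum_{j<M}w_j>\theta$. For $m\ge M$ we have $\alpha_m\le\alpha'_m\le\alpha'_M$, and $\alpha'_M$ decays exponentially in $C$. Hence $\inf_mJ_m>0$.

\begin{thebibliography}{99}
\bibitem{TEE} J. Tadrous, A. Eryilmaz, and H. El Gamal, ``Proactive resource allocation: Harnessing the diversity and multicast gains,'' arXiv:1110.4703, 2011.
\bibitem{ETE} H. El Gamal, J. Tadrous, and A. Eryilmaz, ``Proactive resource allocation: Turning predictable behavior into spectral gain,'' arXiv:1010.1800, 2010.
\bibitem{BD} D. D. Botvich and N. G. Duffield, ``Large deviations, the shape of the loss curve, and economies of scale in large multiplexers,'' \emph{Queueing Syst.}, vol.~20, 1995.
\bibitem{CW} C. Courcoubetis and R. Weber, ``Buffer overflow asymptotics for a buffer handling many traffic sources,'' \emph{J. Appl. Probab.}, vol.~33, pp.~886--903, 1996.
\bibitem{LM} N. Likhanov and R. R. Mazumdar, ``Cell loss asymptotics for buffers fed with a large number of independent stationary sources,'' \emph{J. Appl. Probab.}, vol.~36, 1999.
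\bibitem{SC} V. Sivaraman and F. M. Chiussi, ``Statistical analysis of delay bound violations at an earliest deadline first (EDF) scheduler,'' \emph{Perform. Eval.}, vol.~36--37, 1999.
\bibitem{Horn} W. A. Horn, ``Some simple scheduling algorithms,'' \emph{Naval Res. Logist. Quart.}, vol.~21, 1974.
\bibitem{PTW} S. S. Panwar, D. Towsley, and J. K. Wolf, ``Optimal scheduling policies for a class of queues with customer deadlines to the beginning of service,'' \emph{J. ACM}, vol.~35, 1988.
\bibitem{KLRS} {\L}. Kruk, J. Lehoczky, K. Ramanan, and S. Shreve, ``Heavy traffic analysis for EDF queues with reneging,'' \emph{Ann. Appl. Probab.}, vol.~21, pp.~484--545, 2011.
\bibitem{Moore} J. M. Moore, ``An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs,'' \emph{Management Sci.}, vol.~15, 1968.
\bibitem{RF} A. Romanow and S. Floyd, ``Dynamics of TCP traffic over ATM networks,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~13, 1995.
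\bibitem{Sieg} D. Siegmund, \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer, 1985.
\bibitem{BPT} D. Bertsimas, I. Ch. Paschalidis, and J. N. Tsitsiklis, ``Asymptotic buffer overflow probabilities in multiclass multiplexers: An optimal control approach,'' \emph{IEEE Trans. Autom. Control}, vol.~43, pp.~315--335, 1998.
\bibitem{CIM} C. Chekuri, S. Im, and B. Moseley, ``Minimizing maximum response time and delay factor in broadcast scheduling,'' arXiv:0906.2048, 2009.
\bibitem{Panju} M. Panju \emph{et al.}, ``Queuing theoretic models for multicast and coded-caching in downlink wireless systems,'' arXiv:1804.10590, 2018.
\bibitem{Lorden} G. Lorden, ``On excess over the boundary,'' \emph{Ann. Math. Statist.}, vol.~41, 1970.
\end{thebibliography}

\end{document}
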